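\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\CL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\begin{document}
\title[The mCH equation with bounded continuous data]{The modified Camassa--Holm equation with arbitrary bounded continuous data: global solutions and their large-time behavior}
\author{Claude}
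\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for the modified Camassa--Holm (mCH) equation, globally in time, for every bounded continuous initial function. No derivative, no behavior at infinity, and no sign of the momentum is required. The entropy solution is unique, depends H\"older continuously on the data, and is Lipschitz for $t>0$. We then describe what survives wave breaking. On zero background, every solution with finite total momentum loses all of its energy. On a nonzero background, the momentum of every finite energy solution acquires, in the limit, the sign of the background. A periodic solution with mean $\kappa$ is bounded by $C(|\kappa|+t^{-1/2})$, whatever the data, and approaches a single isospectral class of energy conserving solutions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The Camassa--Holm (CH) equation \cite{CH93}
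\[
m_t+(um)_x+u_xm=0,\qquad m\coloneqq u-u_{xx},
\]
is an integrable model of shallow water waves whose smooth solutions may break in finite time \cite{CE98}. Solutions with positive momentum $m$ can be studied by the Riemann--Hilbert (RH) method \cite{BS08}, and broken waves are covered by a theory of global weak solutions \cite{XZ00,BC07}.

Its cubic counterpart is the modified Camassa--Holm (mCH), or Fokas--Olver--Rosenau--Qiao, equation \cite{F95,Fu96,OR96,Q06}. The corresponding Cauchy problem reads
\begin{subequations}\label{cauchy}
\begin{align}
&m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m\coloneqq u-u_{xx},\qquad x\in\R,\ t>0,\label{mch}\\
&u(x,0)=u_0(x).
\end{align}
\end{subequations}
Boutet de Monvel, Karpenko, and Shepelsky \cite{BKS20} developed the RH approach to \eqref{cauchy} for data with $u_0(x)\to1$ as $x\to\pm\infty$. They obtain the solution in parametric form, in terms of a variable $y$ with $y_x=m$. This form defines a function of $x$ only while $y\mapsto x$ is monotone, and their loop solitons, found earlier by Matsuno \cite{M13}, show that monotonicity can fail. The method has since been applied to large-time asymptotics \cite{BKS22,YTL22} and to global existence \cite{YFL22}, for regular data with positive momentum that approach the background at a prescribed rate.

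For general data, \eqref{cauchy} is locally well-posed in $H^s$, $s>\frac52$, and classical solutions can break \cite{GLOQ13}; see \cite{Ge26} for ill-posedness at the critical exponent. Zhang \cite{Z16} constructed unique global entropy solutions for $u_0\in H^1$ with $u_0'$ of bounded variation. Gao and Liu \cite{GL17,GL18} constructed global weak solutions when $m$ is a finite measure, and showed that weak solutions are not unique. These global results use a bound on two derivatives of the data, together with decay, and they do not describe the solution for large $t$.

In this paper we treat \eqref{cauchy} for an arbitrary bounded continuous $u_0$, and we study the large-time behavior after breaking. The results are as follows.
\begin{enumerate}[(a)]
\item Problem \eqref{cauchy} has a unique global entropy solution. It is Lipschitz for $t>0$ and depends H\"older continuously on $u_0$ in the uniform norm (Theorem~\ref{thm:cauchy}). This covers the problem of \cite{BKS20} for every continuous $u_0$ tending to $1$, as well as step-like, periodic, and almost periodic data.
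\item If $u_0$ vanishes at infinity and its momentum is a finite measure, of any sign, then $u(t)\to0$ in $H^1$ and in $W^{1,\infty}$ (Theorem~\ref{thm:zero}). Thus on zero background no coherent structure survives in this class.
\item If $u_0-\kappa\in H^1$ with $\kappa\neq0$, then all limits of translates of $u$ as $t\to\infty$ conserve energy and satisfy $\kappa m\geq0$ (Theorem~\ref{thm:nonzero}). The sign condition behind the RH approach is thus produced by the dynamics.
\item If $u_0$ is periodic with mean $\kappa$, then $\|u(t)\|_{W^{1,\infty}}\leq C(|\kappa|+t^{-1/2})$, where $C$ depends only on the period. The solution approaches one isospectral class of energy conserving solutions with $\kappa m\geq0$ (Theorem~\ref{thm:periodic}).
\end{enumerate}
These statements concern entropy solutions, which we show to be the limits of vanishing viscosity. The traveling peakons of \cite{GLOQ13} are weak solutions of a different kind, as are the multipeakons of \cite{GL17,CS18}.

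All the proofs use the variable $y$ of \cite{BKS20}, regarded as an unknown that solves a scalar equation with cubic flux. Several ideas come from elsewhere. The smoothing rate $t^{-1/3}$ is that of B\'enilan and Crandall \cite{BC81} for homogeneous equations. Our count of the oscillations of $y$ is a version, for viscous equations with variable coefficients, of Marconi's length estimate \cite{Ma18}. It puts the nonlocal terms at the borderline of Young's integration theory \cite{Y36}, and the resulting logarithmic loss is handled as in Yudovich's uniqueness proof \cite{Yu63}. The large-time results rest on a new monotone quantity attached to a peak of $y$, combined with concentration-compactness in the manner of \cite{L84,KM06}.

In Section~\ref{sec:2} we define entropy solutions and estimate their viscous approximations. Section~\ref{sec:3} bounds the oscillations of $y$, and Section~\ref{sec:4} deduces from this the solution of the Cauchy problem. In Section~\ref{sec:5} we study solutions that dissipate no energy. The large-time behavior is derived in Section~\ref{sec:6}.

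\begin{notations*}
We write $f(t)=f(\cdot,t)$, $s_\pm=\max(\pm s,0)$, $p(x)=\frac12\eul^{-|x|}$, and $\|f\|_*=\sup_x\eul^{-|x|/2}|f(x)|$. The Pauli matrices are $\sigma_j$. Positive constants $C$ and $c$ may change from line to line.
\end{notations*}

\section{Entropy solutions and viscous approximation}\label{sec:2}
\subsection{Nonlocal form of the equation}
Put $v=u_x$. Since $(u^2-v^2)m=u^3+uv^2-(u^2v-\frac13v^3)_x$, convolution with $p$ turns \eqref{mch} into
\begin{equation}\label{u}
u_t+u^2v-\tfrac13v^3+P_x+Q=0,\qquad P\coloneqq p*(\tfrac23u^3+uv^2),\quad Q\coloneqq\tfrac13p*v^3.
\end{equation}
As $Q_{xx}=Q-\frac13v^3$, this is a conservation law. We can therefore define $Y$, up to a constant, by
\[
Y_x=u,\qquad Y_t=-(\tfrac13u^3+P+Q_x).
\]
For smooth solutions, differentiation of \eqref{u} gives
\[
v_t+(u^2-v^2)v_x=S,\qquad S\coloneqq\tfrac23u^3-uv^2-P-Q_x=Y_t+(u^2-v^2)u.
\]
Hence $y\coloneqq Y-v$ satisfies $y_x=m$ and
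\begin{equation}\label{y}
y_t+a(x,t,y)y_x=0,\qquad a(x,t,\eta)\coloneqq u^2-(Y-\eta)^2.
\end{equation}
Up to a constant, $y$ is the space variable of the RH problem in \cite{BKS20}.

\begin{definition}
An \emph{entropy solution} on $[0,T]$ is a bounded continuous function $u$ on $\R\times[0,T]$, Lipschitz on $\R\times[s,T]$ for every $s>0$, which satisfies \eqref{u} almost everywhere and
\begin{equation}\label{entropy}
\phi(v)_t+\left(u^2\phi(v)-\psi(v)\right)_x\leq2uv\,\phi(v)+S\phi'(v)\quad\text{in }\mathcal D'(\R\times(0,T))
\end{equation}
for every convex $\phi\in C^2$, where $\psi'(v)=v^2\phi'(v)$. A global entropy solution is one with this property for every $T$.
\end{definition}

Classical solutions with $u$ and $u_x$ bounded satisfy \eqref{entropy} with equality. The definition is invariant under translations and under the scaling $u\mapsto bu(x,b^2t)$, $b\in\R\setminus\{0\}$.

\subsection{A priori estimates}
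For $\nu>0$ consider
\begin{equation}\label{visc}
u_t+u^2v-\tfrac13v^3+P_x+Q=\nu u_{xx}.
\end{equation}
Add $\nu v$ to $Y_t$, and set $\CL=\partial_t+(u^2-v^2)\partial_x-\nu\partial_x^2$. Then
\begin{equation}\label{L}
\CL u=-\tfrac23v^3-P_x-Q,\qquad\CL v=S,\qquad\CL y=0.
\end{equation}
Combining the first two equations, we find that $e\coloneqq u^2+v^2$ satisfies
\begin{equation}\label{energy}
\tfrac12e_t+\mathcal J_x=\tfrac\nu2e_{xx}-\nu(v^2+v_x^2),\qquad\mathcal J\coloneqq\tfrac1{12}u^4+\tfrac12u^2v^2-\tfrac14v^4+u(P+Q_x).
\end{equation}

\begin{proposition}\label{prop:apriori}
Let $u_0$ be smooth with all derivatives bounded, $\|u_0\|_\infty\leq A$, and $0<\nu\leq A^2$. Then \eqref{visc} has a global smooth solution, and with an absolute constant $C$,
\begin{equation}\label{bounds}
\|u(t)\|_\infty\leq CA\eul^{CA^2t},\qquad\|u_x(t)\|_\infty\leq C(A/t)^{1/3}+CA\eul^{CA^2t}.
\end{equation}
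\end{proposition}

\begin{proof}
The nonlinear terms map $W^{k+1,\infty}$ into $W^{k,\infty}$. Hence a smooth solution exists and can be continued while $L(t)\coloneqq\max(\|u(t)\|_\infty,\|v(t)\|_\infty)$ stays bounded.

(i) We claim that, for an absolute $c_0>0$ and every $\nu>0$,
\begin{equation}\label{short}
|u|\leq6A,\qquad|v|\leq2(A/t)^{1/3}\qquad\text{for }0<t\leq c_0A^{-2}.
\end{equation}
By scaling we may take $A=1$. The term $Q$ will be of size $1/t$, which is not integrable, so we remove it. Let $G_t-\nu G_{xx}=Q$, $G(0)=0$, and set $\tilde u=u+G$ and $R=u^2v+P_x$. Then $\tilde u_t-\nu\tilde u_{xx}=\frac13v^3-R$, whence
\begin{equation}\label{G}
(\partial_t-\nu\partial_x^2)(G-p*\tilde u)=p*R.
\end{equation}
Suppose that $|\tilde u|\leq2$, $|u|\leq7$, and $t|v|^3\leq8$ on an initial part of $[0,c_0]$. There we have $|P_x|+|R|\leq Ct^{-2/3}$ and $|S|\leq Ct^{-1}$. Since $\|p\|_{L^1}=\|p_x\|_{L^1}=1$, equation \eqref{G} gives $|G|,|G_x|\leq3+Ct^{1/3}\leq4$ if $c_0$ is small. Thus $|u|\leq6$.

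Next, $\CL\tilde u=-\frac23v^3-P_x+(u^2-v^2)G_x$. Therefore $Z\coloneqq\tilde u+\frac t2v_+^3$ satisfies
\[
\CL Z\leq-\tfrac23v^3+\tfrac12v_+^3+\tfrac32tv_+^2S+Ct^{-2/3}\leq\tfrac23v_-^3+Ct^{-2/3}.
\]
Where $v<0$ we have $v=Z_x-G_x$, so that $(\CL+\frac23v_-^2\partial_x)Z\leq Ct^{-2/3}$. By the maximum principle, $Z\leq1+Ct^{1/3}\leq\frac32$. The same argument applies to $-u$. Hence $|\tilde u|\leq\frac32$ and $t|v|^3\leq6$. All three assumptions have been improved, and \eqref{short} follows by continuity.

(ii) Let $t_0=c_0A^{-2}$, $\bar A(t)=\max(A,\sup_{s\leq t}\|u(s)\|_\infty)$, and $\Theta(t)=\int_{t_0}^t\bar A^2\dd s$. For $t\geq t_0$, estimate \eqref{short} applied from the time $t-c_0\bar A(t)^{-2}$ gives $L(t)\leq C\bar A(t)$.

For $r\geq2$ and $z\in\R$, let $\zeta=\operatorname{sech}((x-z)/r)$. Then $|\zeta'|,|\zeta''|\leq\zeta/r$ and $p*\zeta\leq C\zeta$. Since $|\mathcal J|\leq CL^2(e+p*e)$, equation \eqref{energy} yields $\frac{\dd}{\dd t}\int\zeta e\leq Cr^{-1}\bar A^2\int\zeta e$. Consequently
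\[
u(z,t)^2\leq C\int\zeta e(t)\,\dd x\leq CA^2r\,\eul^{C\Theta(t)/r}.
\]
For each $t$ we may choose $r=2+\Theta(t)$. This gives $\Theta'=\bar A^2\leq CA^2(2+\Theta)$, and \eqref{bounds} follows from Gronwall's inequality.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $u_0$ be bounded and Lipschitz, and let $u^\nu$ solve \eqref{visc} with mollified data. Along a subsequence $\nu\to0$, we have $u^\nu\to u$ locally uniformly and $v^\nu\to v$ almost everywhere. The limit $u$ is a global entropy solution, is Lipschitz up to $t=0$, and satisfies \eqref{bounds}.
\end{proposition}

\begin{proof}
By \eqref{L} and the maximum principle, $L(t)\leq2L(0)$ for $t\leq cL(0)^{-2}$. Together with \eqref{bounds}, this bounds $u^\nu$ and $v^\nu$ on every $[0,T]$. Also $u^\nu_t$ is bounded in $W^{-1,\infty}$, so a subsequence of $u^\nu$ converges locally uniformly.

By \eqref{energy}, $\sqrt\nu\,v^\nu_x$ is bounded in $L^2_\loc$. For any smooth $\phi$, the difference of the two sides of \eqref{entropy} equals $\nu\phi(v)_{xx}-\nu\phi''(v)v_x^2$. The left-hand side is therefore bounded in $W^{-1,\infty}$, and is the sum of a term tending to zero in $H^{-1}_\loc$ and a term bounded in $L^1_\loc$. By Murat's lemma \cite{Mu81} it is precompact in $H^{-1}_\loc$.

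Apply the div--curl lemma \cite{T79} to the pairs with $\phi=v$ and $\phi=v^3/3$. The terms containing $u^2$ cancel, and the Young measure $\omega$ of $v^\nu$ satisfies
\[
\iint\Big[(b-b')\int_{b'}^bs^4\dd s-\Big(\int_{b'}^bs^2\dd s\Big)^2\Big]\dd\omega(b)\,\dd\omega(b')=0
\]
almost everywhere. The integrand is positive for $b\neq b'$, so $\omega$ is a point mass. Thus $v^\nu\to v$ almost everywhere along a subsequence, and we can pass to the limit in \eqref{visc} and in the entropy inequalities.
\end{proof}

\section{Oscillations of $y$}\label{sec:3}
\subsection{An interpolation space}
On an interval $I$, let $\|f\|_{BV}=\|f\|_\infty+\Var f$ and
\[
\mathcal K(\sigma,f)=\inf_g\left(\|f-g\|_\infty+\sigma\|g\|_{BV}\right),\qquad\|f\|_{X(I)}=\sup_{\sigma>0}\sigma^{-1/2}\mathcal K(\sigma,f).
\]
The following properties are immediate. For the product rule, truncate $g$ so that $\|g\|_\infty\leq\|f\|_\infty$.
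\begin{enumerate}[\textbullet]
\item $\|f\|_\infty\leq\|f\|_X\leq(\|f\|_\infty\|f\|_{BV})^{1/2}$ and $\|fg\|_X\leq\|f\|_X\|g\|_\infty+\|f\|_\infty\|g\|_X$.
\item A linear operator with norm $M_0$ on $L^\infty$ and $M_1$ on $BV$ has norm at most $(M_0M_1)^{1/2}$ on $X$.
\item The norm is lower semicontinuous under weak-$*$ convergence in $L^\infty$, by Helly's theorem. In particular, Minkowski's integral inequality holds.
\item On bounded intervals, $\|f(\cdot+h)-f\|_{L^1}\leq C|h|^{1/2}\|f\|_X$. Bounded sets of $X$ are thus precompact in $L^1$.
\end{enumerate}
An \emph{$\varepsilon$-peak} of a continuous function $f$ is an interval containing a point where $f$ exceeds its values at both endpoints by at least $\varepsilon$.

\begin{proposition}\label{prop:X}
\begin{enumerate}[\rm(i)]
\item Let $f$ be continuous on a compact interval. If for every $\varepsilon>0$ it has at most $B^2/\varepsilon^2$ non-overlapping $\varepsilon$-peaks, then $\|f\|_X\leq C(B+\|f\|_\infty)$.
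\item If $f\in X(\R)$ and $w$ is Lipschitz with compact support, then for every integer $n\geq1$,
\[
\Big\|\int_{-\infty}^xfw'\Big\|_X\leq C\|f\|_X\left(n\|w\|_X+2^{-n}\|w'\|_{L^1}\right).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $g$ record the last point of $\varepsilon\mathbb Z$ visited by $f$, and be constant up to the first visit. Then $\|f-g\|_\infty\leq\varepsilon$, and $g$ is a walk with steps $\pm\varepsilon$. An upward step is either the last departure from its level, or starts an excursion that returns to this level. Two excursions of the same height $j\varepsilon$ cannot be nested, so they are non-overlapping $j\varepsilon$-peaks. Summing over $j\geq1$, we get $\Var g\leq C(B^2/\varepsilon+\|f\|_\infty)$. For $\sigma\leq1$ take $\varepsilon=B\sqrt\sigma$; for $\sigma\geq1$ use $\mathcal K\leq\|f\|_\infty$.

(ii) Let $\|f\|_X=1$. Taking $\sigma=4^{-k}$, we can write $f=f_0+\dots+f_n+\tilde f$ with
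\[
\|f_k\|_\infty\leq C2^{-k},\qquad\|f_k\|_{BV}\leq C2^k,\qquad\|\tilde f\|_\infty\leq C2^{-n}.
\]
By mollification we may assume that all these functions are smooth. The contribution of $\tilde f$ has $BV$ norm at most $C2^{-n}\|w'\|_{L^1}$. That of $f_k$ is $T_kw\coloneqq f_kw-\int_{-\infty}^xf_k'w$. The operator $T_k$ has norm at most $C2^k$ on $L^\infty$. Since $(T_kw)'=f_kw'$, it has norm at most $C2^{-k}$ on $BV$. It is therefore bounded on $X$ uniformly in $k$.
\end{proof}

\subsection{Counting the peaks}

\begin{proposition}\label{prop:peaks}
Let $b$ and $Y$ be Lipschitz on $\R\times[0,\tau]$ and $16$-periodic in $x$, and let $a(x,t,\eta)=b-(Y-\eta)^2$. Let $y$ be a $16$-periodic classical solution of $y_t+a(x,t,y)y_x=\nu y_{xx}$. Assume that $|a_x|\leq1/\tau$ for $\eta$ in the range of $y$. Then
\[
\|y(\tau)\|_{X([-4,4])}\leq C(\tau^{-1/2}+\|y\|_\infty),
\]
with an absolute constant $C$.
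\end{proposition}

\begin{proof}
(i) \emph{Backward curves.} Given $(x_0,t_0)$ and $\delta>0$, there is a continuous curve $\gamma(t)$, $0\leq t\leq t_0$, ending at $x_0$, on which $y<y(x_0,t_0)+\delta$. Indeed, $y$ is a bounded martingale along the backward diffusion associated with the equation. By optional stopping, it fails to reach the higher level with positive probability. Likewise there is a curve on which $y>y(x_0,t_0)-\delta$.

Suppose that $y(\tau)$ has $N$ non-overlapping $\varepsilon$-peaks in $[-4,4]$. Taking minima between their summits, we obtain points $d_0<c_1<d_1<\dots<c_N<d_N=d_0+16$ with
\[
y(c_j,\tau)\geq\max\{y(d_{j-1},\tau),y(d_j,\tau)\}+\varepsilon.
\]
Take $\delta=\varepsilon/4$, and draw curves $\gamma_j$ of the first kind from $d_j$, with $\gamma_N=\gamma_0+16$, and curves of the second kind from $c_j$. Neighboring curves cannot meet. Hence the widths $\ell_j=\gamma_j-\gamma_{j-1}$ are positive and add up to $16$. We will show that
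\begin{equation}\label{area}
\int_0^\tau\ell_j\,\dd t\geq c\,\varepsilon^2\tau^2.
\end{equation}
This gives $N\leq C/(\varepsilon^2\tau)$, and Proposition~\ref{prop:X}(i) completes the proof.

(ii) \emph{Choice of a time.} Fix $j$, write $\ell=\ell_j$, and put $\eta_0=\max\{y(d_{j-1},\tau),y(d_j,\tau)\}+\delta$. Then $y<\eta_0$ on $\gamma_{j-1}$ and $\gamma_j$. Let $h(t)>0$ be the maximum of $y(t)-\eta_0$ between these curves, and let $t_*$ maximize $th(t)$. With $h_*=h(t_*)$, we have
\[
t_*h_*\geq\tfrac12\tau\varepsilon,\qquad h\leq4h_*\ \text{ on }[t_*/4,t_*].
\]
From the maximum point at time $t_*$, draw a backward curve $\pi$ on which $y>\eta_0+\frac34h_*$. It stays between $\gamma_{j-1}$ and $\gamma_j$. From now on $t\in[t_*/4,t_*]$.

(iii) \emph{Comparison of four levels.} Let $F(x,t,\eta)=\int_{\eta_0}^\eta a(x,t,\eta')\dd\eta'$. By the equation for $y$, there is a $C^1$ function $\Xi$ with
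\[
\Xi_x=y-\eta_0,\qquad\Xi_t=\nu y_x-F(x,t,y)+\int_{\pi(t)}^xF_x(x',t,y(x',t))\,\dd x',
\]
where $F_x$ is the partial derivative in the first argument. For $0\leq\xi\leq\frac34h_*$, set $\Xi^\xi=\Xi-\xi x$ and
\[
M^+(t)=\max_{[\pi(t),\gamma_j(t)]}\Xi^\xi,\qquad M^-(t)=\min_{[\gamma_{j-1}(t),\pi(t)]}\Xi^\xi.
\]
Since $\Xi^\xi_x\leq4h_*$, both numbers differ from $\Xi^\xi(\pi(t),t)$ by at most $4h_*\ell$. The derivative $\Xi^\xi_x$ is positive on $\pi$ and negative on the outer curves, so both extrema are interior. Hence $M^\pm$ are Lipschitz, and for almost every $t$ their derivatives equal $\Xi_t$ at an extremal point.

At a maximum point $x$ we have $y=\eta_0+\xi$, $y_x\leq0$, and $\int_\pi^x(y-\eta_0-\xi)\geq0$. The last inequality and $y-\eta_0\leq4h_*$ imply $\int_\pi^x|y-\eta_0|\leq Ch_*\ell$. The minimum is treated in the same way. Since $|F_x|\leq|\eta-\eta_0|/\tau$, we obtain
\[
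\dot M^+\leq-F(\pi,t,\eta_0+\xi)+Ch_*\ell/\tau,\qquad\dot M^-\geq-F(\pi,t,\eta_0+\xi)-Ch_*\ell/\tau.
\]
Integrating both inequalities over $[t',t'']$ gives
\[
\Big|\int_{t'}^{t''}F(\pi,t,\eta_0+\xi)\,\dd t+\Big[\Xi^\xi(\pi(t),t)\Big]_{t'}^{t''}\Big|\leq Ch_*\Big(\ell(t')+\ell(t'')+\frac1\tau\int_0^\tau\ell\,\dd t\Big).
\]
The expression on the left is a cubic polynomial in $\xi$ with leading coefficient $-(t''-t')/3$. Take its third difference with step $h_*/4$, and average over $t'\in[t_*/4,t_*/2]$ and $t''\in[3t_*/4,t_*]$. The result is $(t_*h_*)^2\leq C\int_0^\tau\ell\,\dd t$, which proves \eqref{area}.
\end{proof}

\subsection{Regularity of entropy solutions}

\begin{proposition}\label{prop:frozen}
Let $u$ be an entropy solution with $|u|,|v|\leq L$ on $\R\times[s,s+\tau]$, where $s>0$ and $\tau\leq c_1L^{-2}$, and $c_1$ is a small absolute constant. Let $s$ be a Lebesgue point of $t\mapsto v(t)\in L^1_\loc$. Then there are solutions $V=V^\nu$ of
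\begin{equation}\label{V}
V_t+(u^2-V^2)V_x-\nu V_{xx}=S+u(v^2-V^2)-\nu v,\qquad|x|<4,
\end{equation}
such that $|V^\nu|\leq CL$, $\|V^\nu(t)\|_{X([-4,4])}\leq C(t-s)^{-1/2}$, and $V^\nu\to v$ in $C((s,s+\tau];L^1(-2,2))$.
\end{proposition}

\begin{proof}
Normalize $Y(0,s)=0$, so that $|Y|\leq CL$ for $|x|\leq4$. Extend $u^2$ and $Y$ from $[-4,4]$ by even reflections to $16$-periodic functions. Let $y^\nu$ solve the equation of Proposition~\ref{prop:peaks} with these coefficients, and with smooth data at $t=s$ that are bounded by $CL$ and converge to $y(s)$ in $L^1(-4,4)$.

The maximum principle gives $|y^\nu|\leq CL$, so $|a_x|\leq CL^2\leq1/\tau$ on the range of $y^\nu$. The function $V^\nu=Y-y^\nu$ solves \eqref{V}, and Proposition~\ref{prop:peaks} gives the stated bounds. These bounds and \eqref{V} make $V^\nu$ precompact in $C((s,s+\tau];L^1)$.

Any limit $V$ satisfies the entropy inequalities for
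\[
V_t+(u^2-V^2)V_x=S+u(v^2-V^2),
\]
and so does $v$. By weak continuity and the inequality with $\phi(V)=V^2$, we have $V(t)\to v(s)$ in $L^2_\loc$ as $t\downarrow s$. Kruzhkov's doubling of variables \cite{K70} now yields
\[
|v-V|_t+\left(u^2|v-V|-\tfrac13|v^3-V^3|\right)_x\leq C_L|v-V|.
\]
The only term absent from the case of constant coefficients is $|v(x,t)-V(x',t')|$ multiplied by $u^2(x,t)-u^2(x',t')$ and by the derivative of the mollifier. Since $u^2$ is Lipschitz, this multiplier is dominated by a multiple of an approximate identity, and the term is absorbed on the right.

The flux is bounded by $CL^2|v-V|$, and $\tau L^2\leq c_1$. Integration over a backward cone and Gronwall's inequality give $V=v$ for $|x|\leq2$.
\end{proof}

\begin{corollary}\label{cor:X}
Let $u$ be an entropy solution on $[0,T]$ with
\begin{equation}\label{K}
|u|\leq K,\qquad|v|\leq Kt^{-1/3}.
\end{equation}
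Then $v\in C((0,T];L^1_\loc)$, and $\|v(t)\|_{X(I)}\leq C(K,T)t^{-1/2}$ on every interval $I$ of length $4$. Near each point $(x,t)$, the approximations $V^\nu$ can be chosen to satisfy $|V^\nu|\leq Ct^{-1/3}$ and the same bound in $X$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:frozen}, after a translation, with $L=Ct^{-1/3}$ and $\tau=ct$. Choose $s$ so that $t$ lies in the second half of $[s,s+\tau]$, and use lower semicontinuity.
\end{proof}

\section{From the count of oscillations to the solution of the Cauchy problem}\label{sec:4}

\begin{proposition}\label{prop:stab}
Let $u_1$ and $u_2$ be entropy solutions on $[0,T]$ satisfying \eqref{K}, and let $w=u_1-u_2$. There are $C,\vartheta>0$, depending only on $K$ and $T$, such that $\|w(t)\|_*\leq C\|w(0)\|_*^\vartheta$ on $[0,T]$.
\end{proposition}

\begin{proof}
Let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z$, be a smooth partition of unity subordinate to $I_j=[j-1,j+1]$. Put
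\[
N_i=\partial_xP_i+Q_i,\qquad D(t)=\sup_j\eul^{-|j|/2}\|\chi_jw(t)\|_X.
\]
The differences of the cubic terms are
\begin{equation}\label{cubic}
\left(\tfrac23u_1^3+u_1v_1^2\right)-\left(\tfrac23u_2^3+u_2v_2^2\right)=fw+g_1w_x,\qquad\tfrac13(v_1^3-v_2^3)=g_2w_x,
\end{equation}
where $|f|\leq Ct^{-2/3}$, $g_1=u_1(v_1+v_2)$, and $g_2=\frac13(v_1^2+v_1v_2+v_2^2)$. By Corollary~\ref{cor:X} and the product rule, $\|g_i\|_{X(I_j)}\leq Ct^{-5/6}$.

(i) \emph{Two transport inequalities.} Fix $j$ and a short interval $[t',t'']$, with $t'>0$, on which the approximations $V_i=V_i^\nu$ of Corollary~\ref{cor:X} are defined near $I_j$. Equation \eqref{V} can be written as
\[
V_t+(u^2V-\tfrac13V^3)_x-\nu V_{xx}=-N_x-u(V-v)^2-\nu v.
\]
Hence $V_i$ has a potential $U_i$, with $\partial_xU_i=V_i$ and $U_i(j,t')=u_i(j,t')$, such that
\[
\partial_tU_i+u_i^2V_i-\tfrac13V_i^3-\nu\partial_x^2U_i=-N_i+o(1).
\]
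Here $o(1)$ tends to zero in $W^{1,1}(I_j)$, uniformly in $t$, as $\nu\to0$. It follows that $U_i\to u_i$ in the same sense, and hence in $X(I_j)$. The difference $W=U_1-U_2$ solves
\begin{equation}\label{W}
W_t+\bar aW_x-\nu W_{xx}=-(u_1+u_2)V_2w-(N_1-N_2)+o(1),
\end{equation}
where $\bar a=u_1^2-\frac13(V_1^2+V_1V_2+V_2^2)$. We have $|\bar a|\leq Ct^{-2/3}$ and $\|\bar a\|_{X(I_j)}\leq Ct^{-5/6}$.

The evolution generated by the left-hand side of \eqref{W} on $\R$, with $\bar a$ extended boundedly, increases neither the uniform norm nor the total variation. It is therefore a contraction on $X$. Apply Duhamel's formula to $\chi_jW$. The commutator is $\bar a\chi_j'W-\nu(2\chi_j'W_x+\chi_j''W)$, and its second part tends to zero in $X$. In the limit,
\begin{equation}\label{TX}
\|\chi_jw(t'')\|_X\leq\|\chi_jw(t')\|_X+C\int_{t'}^{t''}\left(t^{-5/6}\|w\|_{X(I_j)}+\|N_1-N_2\|_{X(I_j)}\right)\dd t.
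\end{equation}
Now fix $t_0>0$, and let $G=\int_{t_0}^t(Q_1-Q_2)\dd s$ and $\tilde w=w+G$. The same argument, applied to $\chi_j(W+G)$ in the uniform norm, gives for $t'\geq t_0$
\begin{equation}\label{Tinf}
\|\chi_j\tilde w(t'')\|_\infty\leq\|\chi_j\tilde w(t')\|_\infty+C\int_{t'}^{t''}\sup_{I_j}\left(t^{-2/3}(|\tilde w|+|G|+|G_x|)+|\partial_x(P_1-P_2)|\right)\dd t.
\end{equation}
Both inequalities extend to long time intervals by addition.

(ii) \emph{Small times.} Let $t\leq1$ and $d=\|\tilde w\|_*+\|G\|_*+\|G_x\|_*$. Comparing $w_x$ with the difference quotient of step $h=t^{1/2}$, we get
\[
\eul^{-|j|/2}\|w_x\|_{L^1(I_j)}\leq C(h^{1/2}t^{-1/2}+h^{-1}d)=C(t^{-1/4}+t^{-1/2}d).
\]
By \eqref{cubic}, this implies
\[
\|P_1-P_2\|_*+\|\partial_x(P_1-P_2)\|_*\leq C(t^{-5/6}d+t^{-7/12}).
\]
As in \eqref{G}, and since $R=(\frac13u^3+P)_x$,
\[
G=p*(\tilde w-w(t_0))+\int_{t_0}^tp_x*\left(\tfrac13(u_1^3-u_2^3)+P_1-P_2\right)\dd s.
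\]
This formula controls $G$ and $G_x$, because $p_{xx}*\varphi=p*\varphi-\varphi$. Together with \eqref{Tinf} it gives
\[
d(t)\leq C\|w(t_0)\|_*+C\int_{t_0}^t(s^{-5/6}d+s^{-7/12})\,\dd s.
\]
Apply Gronwall's inequality and let $t_0\to0$. If $\|w(0)\|_*\leq\delta$, we obtain $\|w(t)\|_*\leq C(\delta+t^{5/12})$. It suffices to consider small $\delta>0$. Put $t_1=\delta^{12/5}$. Since $\|\chi_jw\|_{BV}\leq Ct^{-1/3}$, interpolation gives
\begin{equation}\label{start}
\|w(t)\|_*\leq C\delta\ \text{ for }t\leq t_1,\qquad D(t_1)\leq C\big(t_1^{5/12}t_1^{-1/3}\big)^{1/2}=Ct_1^{1/24}.
\end{equation}

(iii) \emph{The nonlocal terms in $X$.} For $g=g_1$ or $g_2$, write $gw_x=\sum_k\mathcal I_k'$ with $\mathcal I_k=\int_{-\infty}^xg(\chi_kw)_x$. By Proposition~\ref{prop:X}(ii), for every $n\geq1$,
\[
\|\mathcal I_k\|_X\leq Ct^{-5/6}\left(n\eul^{|k|/2}D+2^{-n}t^{-1/3}\right).
\]
The functions $p*\mathcal I_k'=p_x*\mathcal I_k$ and $p_x*\mathcal I_k'=p*\mathcal I_k-\mathcal I_k$ have norm at most $2\|\mathcal I_k\|_X$ in $X(\R)$. On each side of $I_k$ they are multiples of $\eul^{-|x-k|}$. Their norms in $X(I_j)$ are thus at most $C\eul^{-|j-k|}\|\mathcal I_k\|_X$.

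The remaining term $p_x*(fw)$ has Lipschitz norm at most $Ct^{-2/3}\eul^{|j|/2}D$ on $I_j$. Summing over $k$ and using \eqref{TX}, we arrive at
\begin{equation}\label{osgood}
D(t'')\leq D(t')+C\int_{t'}^{t''}t^{-5/6}\left(nD+2^{-n}t^{-1/3}\right)\dd t,\qquad n\geq1.
\end{equation}

(iv) \emph{Conclusion.} With the constant of \eqref{osgood}, divide $(0,T]$ into finitely many intervals on each of which $C\int t^{-5/6}\dd t\leq\frac1{10}\log2$. For $t'<t$ in one of them,
\[
D(t)\leq2^{n/10}\left(D(t')+C2^{-n}t'^{-1/6}\right).
\]
For small $\delta$, the time $t_1$ lies in the first interval. There we take $t'=t_1$ and $2^{-n}\approx t_1^{5/24}$, and \eqref{start} gives $D\leq Ct_1^{1/48}$. On each later interval $t'$ is bounded below. Taking $2^{-n}\approx\varepsilon$, we see that a bound $D(t')\leq\varepsilon$ implies $D(t)\leq C\varepsilon^{9/10}$. Since $\|w\|_*\leq CD$, the proof is complete.
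\end{proof}

We can now solve the Cauchy problem.

\begin{theorem}\label{thm:cauchy}
For every bounded continuous $u_0$, problem \eqref{cauchy} has a global entropy solution, which is unique on every interval $[0,T]$. It has the following properties.
\begin{enumerate}[\rm(i)]
\item Estimates \eqref{bounds} hold with $A=\|u_0\|_\infty$.
\item For all $A,T>0$ there are $C,\vartheta>0$ such that solutions with data bounded by $A$ satisfy, for $0\leq t\leq T$,
\[
\|u_1(t)-u_2(t)\|\leq C\|u_1(0)-u_2(0)\|^\vartheta,
\]
both in the norm $\|\cdot\|_*$ and in the uniform norm.
\item Limits at $+\infty$ or $-\infty$, periodicity, and almost periodicity in $x$ are preserved.
\item If $u_0$ is Lipschitz, then $u$ is the limit of the viscous solutions of Proposition~\ref{prop:exist}.
\end{enumerate}
\end{theorem}

\begin{proof}
Approximate $u_0$ locally uniformly by Lipschitz functions bounded by $A$. The solutions given by Proposition~\ref{prop:exist} satisfy \eqref{K} with $K=K(A,T)$. By Proposition~\ref{prop:stab} they converge in $\|\cdot\|_*$, uniformly on $[0,T]$. By Corollary~\ref{cor:X} their derivatives converge in $L^1_\loc$ for $t>0$. The limit is an entropy solution satisfying (i).

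Now let $u$ be any entropy solution on $[0,T]$, and let $s>0$. The function $u(x,s+t)$ is Lipschitz, so it satisfies \eqref{K} with some $K$. By Proposition~\ref{prop:stab}, it coincides with the solution constructed from $u(s)$. Hence it satisfies \eqref{bounds} with $A=\sup|u|$. Letting $s\to0$, we find that $u$ itself satisfies \eqref{K}.

Proposition~\ref{prop:stab} now gives uniqueness, (iv), and (ii) for $\|\cdot\|_*$. The estimate in the uniform norm follows by translation. To obtain (iii), compare translates of $u$ with a constant solution or with $u$ itself.
\end{proof}

\begin{remark}
By uniqueness, the solution given by the RH problem of \cite{BKS20} coincides with the entropy solution for as long as it is classical. For the CH equation, breaking makes $u_x$ unbounded. For the mCH equation, $u_x$ stays bounded, and is even regularized if it is unbounded initially.
\end{remark}

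\section{Conservative solutions}\label{sec:5}
\subsection{The dissipation measure}
From any time $s>0$ on, an entropy solution is a limit of viscous solutions. Passing to the limit in \eqref{energy}, we get
\[
\tfrac12e_t+\mathcal J_x=-\mu,\qquad\mu=\lim_{\nu\to0}\nu(v_x^\nu)^2\geq0.
\]
Let $H_\eta$ be the indicator function of $\{y>\eta\}$, and let $g'\in C_c^\infty(\R)$. Multiply $\CL y=0$ by $g'(y)$ and use $y_x=u-v_x$. In the limit we obtain
\begin{equation}\label{kinetic}
\int g'(\eta)\left[\partial_tH_\eta+\partial_x(aH_\eta)-a_xH_\eta\right]\dd\eta=-\mu_g,\qquad|\mu_g|\leq\|g''\|_\infty\,\mu,
\end{equation}
where $a=a(x,t,\eta)$ is given by \eqref{y}.

A bounded Lipschitz entropy solution on $\R\times\R$ with $\mu=0$ will be called \emph{conservative}. Theorem~\ref{thm:cauchy}(i) and Corollary~\ref{cor:X} imply the following compactness property.
\begin{enumerate}[(C)]
\item Let $u_n$ be uniformly bounded entropy solutions on $\R\times[-T_n,T_n]$, with $T_n\to\infty$ and $\mu_n\to0$ on compact sets. Then a subsequence converges locally uniformly to a conservative solution, and $v_n(t)\to v(t)$ in $L^1_\loc$ for every $t$.
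\end{enumerate}

\subsection{Characteristics}

\begin{proposition}\label{prop:char}
Let $u$ be conservative, with $|u|,|v|\leq L$. Then $y$ is continuous, and
\[
|y(x,t)-y(x',t)|\leq CL|x-x'|^{1/3}\quad\text{for }|x-x'|\leq1.
\]
The plane is covered by disjoint $C^1$ curves $x=\gamma(t)$, $t\in\R$, called characteristics, on which $y$ is constant and $\dot\gamma=u^2-v^2$.
\end{proposition}

\begin{proof}
By scaling let $L=1$. By \eqref{kinetic}, for almost every $\eta$ the function $H_\eta$ solves the linear transport equation with the locally Lipschitz velocity $a(\cdot,\cdot,\eta)$. Hence the set $\{y(t)>\eta\}$ is carried by the local flow of this velocity, up to null sets. The transported sets depend continuously on $t$ in measure, so they are nested in $\eta$ at all times.

Let $x,x'$ be Lebesgue points of $y(s)$ with $y(x',s)-y(x,s)=8\varepsilon$, where $0<\varepsilon\leq1$. Between these two values we can choose levels $\eta_1<\eta_2$, outside any null set, such that
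\[
\eta_2-\eta_1\geq\varepsilon,\qquad|2Y(x,s)-\eta_1-\eta_2|\geq\varepsilon.
\]
The difference of the corresponding velocities is $(\eta_2-\eta_1)(2Y-\eta_1-\eta_2)$. Within distance $c\varepsilon$ of $(x,s)$, it has a fixed sign and modulus at least $\varepsilon^2/2$.

Follow $x$ by the flow of level $\eta_1$ and $x'$ by the flow of level $\eta_2$. If $|x-x'|\leq c'\varepsilon^3$ with $c'$ small, the two curves meet, either forward or backward in time. Bi-Lipschitz maps preserve points of density one. So at the meeting point both $\{y\leq\eta_1\}$ and $\{y>\eta_2\}$ have density one, which is impossible. This proves the H\"older bound. Continuity in $(x,t)$ follows from that of $t\mapsto y(t)\in L^1_\loc$.

Given $(x_0,t_0)$, let $\gamma$ be the integral curve of $a(\cdot,\cdot,\eta)$ through this point, where $\eta=y(x_0,t_0)$. For almost every $\eta'<\eta$, we have $y\geq\eta'$ on the integral curve of level $\eta'$ through the same point. Letting $\eta'\uparrow\eta$ gives $y\geq\eta$ on $\gamma$, and similarly $y\leq\eta$. Thus $\dot\gamma=u^2-v^2$ is bounded and $\gamma$ is global. Two such curves that meet have the same $\eta$, so they coincide.
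\end{proof}

\begin{remark}
The exponent $\frac13$ is optimal. The limiting soliton with $\theta=\frac\pi3$ in \cite{M13,BKS20} is conservative, since its derivative is locally absolutely continuous, and this derivative behaves like a cube root at the crest.
\end{remark}

\subsection{A monotone quantity}
We call a conservative solution \emph{confined} if two characteristics $\gamma<\gamma'$ stay a bounded distance apart whenever $y$ is nonconstant both to the left of $\gamma$ and to the right of $\gamma'$.

\begin{proposition}\label{prop:record}
For a confined conservative solution, there are no points $\xi_0<\xi_1<\xi_2$ with
\begin{equation}\label{record}
y(\xi_1,0)=\sup_{x\leq\xi_2}y(x,0)>\max\{y(\xi_0,0),y(\xi_2,0)\}.
\end{equation}
The same holds for $-y$.
\end{proposition}

\begin{proof}
Suppose that such points exist, and let $\gamma_i$ be the characteristic issued from $\xi_i$. Moving $\xi_0$ and $\xi_2$ toward $\xi_1$, to points where $y$ has intermediate values, we may assume that $\gamma_2-\gamma_0$ is bounded. Put $\eta^*=y(\xi_1,0)$ and $\eta=\eta^*-\varepsilon$ with $\varepsilon$ small.

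Let $(x_L(t),x_R(t))$ be the component of $\{y(t)>\eta\}$ that contains $\gamma_1(t)$. Its endpoints are characteristics lying between $\gamma_0$ and $\gamma_2$. On this interval define
\[
\rho=y-\eta>0,\qquad\alpha=\eul^x(u-Y+\eta),\qquad\beta=\eul^{-x}(u+Y-\eta).
\]
Then
\[
\alpha\beta=a(x,t,\eta),\qquad\alpha_x=-\eul^x\rho,\qquad\beta_x=-\eul^{-x}\rho.
\]
The function $u-v$ is the bounded solution of $(u-v)_x+(u-v)=y_x$. It follows that
\[
\eul^{-x}\alpha=\int_{-\infty}^x\eul^{x'-x}(\eta-y(x',t))\,\dd x'=-\varepsilon+\int_{-\infty}^x\eul^{x'-x}(\eta^*-y(x',t))\,\dd x'.
\]
The last integrand is nonnegative. By the H\"older bound, it is bounded below on an interval of fixed length to the left of $\gamma_0(t)$, uniformly in $t$ and $\varepsilon$. We can therefore fix $\varepsilon$ so that $\alpha>0$ on $[x_L,x_R]$ for all $t$.

In conservation form, \eqref{y} reads
\[
\rho_t+\left(\alpha\beta\rho+(Y-\eta)\rho^2-\tfrac13\rho^3\right)_x=-u\rho^2,
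\]
and $\rho$ vanishes at both endpoints. Let $M=\int\eul^x\rho\,\dd x=\alpha_L-\alpha_R$, where all integrals are over $(x_L,x_R)$ and subscripts denote values at the endpoints. Then
\[
\dot M=-\int\alpha\beta\alpha_x\,\dd x-\int\alpha\rho^2\,\dd x-\frac13\int\eul^x\rho^3\,\dd x.
\]
Integrate the first term by parts, and use $\dot x_L=\alpha_L\beta_L$ and $\dot x_R=\alpha_R\beta_R$. This gives
\begin{equation}\label{mono}
\dot M-\frac{\dot x_L+\dot x_R}2M=-\frac12\int\eul^{-2x}(\alpha^2-\alpha_L\alpha_R)\,\eul^x\rho\,\dd x-\int\alpha\rho^2\,\dd x-\frac13\int\eul^x\rho^3\,\dd x.
\end{equation}
With respect to the measure $\eul^x\rho\,\dd x=-\dd\alpha$, the mean of $\alpha^2-\alpha_L\alpha_R$ is $(\alpha_L-\alpha_R)^2/3$. Both $\eul^{-2x}$ and $\alpha^2$ decrease in $x$. By Chebyshev's integral inequality, the first integral in \eqref{mono} is nonnegative. Consequently
\[
\frac{\dd}{\dd t}\Big(\log M-\frac{x_L+x_R}2\Big)\leq-\frac{\int\eul^x\rho^3\,\dd x}{3\int\eul^x\rho\,\dd x}.
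\]
The length $x_R-x_L$ is bounded, $\max\rho=\varepsilon$, and $\rho$ is uniformly H\"older continuous. So the differentiated quantity is bounded, while the right-hand side is at most a negative constant. This is a contradiction. The symmetry $u\mapsto-u$ gives the statement for $-y$.
\end{proof}

\subsection{A Liouville theorem}
If $m=y_x$ is a finite measure, with total variation $\|m\|$, then $u=p*m$. In this case
\begin{equation}\label{Em}
|u|,|v|\leq\tfrac12\|m\|,\qquad E\coloneqq\int(u^2+v^2)\,\dd x=\int u\,\dd m\leq\|u\|_\infty\|m\|.
\end{equation}
For a conservative solution, $\|m\|$ is constant in time by Proposition~\ref{prop:char}, and $E$ is constant because $\mu=0$.

\begin{proposition}\label{prop:liouville}
A conservative solution with $\|m\|<\infty$ vanishes identically.
\end{proposition}

\begin{proof}
Let $E^*$ be the supremum of $E$ over conservative solutions with $\|m\|\leq1$, and suppose that $E^*>0$. By scaling, $E\leq E^*\|m\|^2$ for every conservative solution.

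(i) Let $u_n$ be a maximizing sequence, and let $0<\varepsilon<E^*/2$. By \eqref{Em}, the set $\{|u_n(\cdot,0)|\geq\varepsilon\}$ is covered by a bounded number of unit intervals. After extraction, it lies within a bounded distance of finitely many sequences $x_n^j$ whose mutual distances tend to infinity.

By (C), we may assume that $u_n(x+x_n^j,t)$ converges to a conservative solution $u^j$. The numbers $b_j=\|m^j\|$ satisfy $\sum b_j\leq1$. Splitting $\int u_n\dd m_n$ by cutoffs around the points $x_n^j$, we get
\[
E^*\leq\varepsilon+\sum_jE(u^j)\leq\varepsilon+E^*\sum_jb_j^2\leq\varepsilon+E^*\max_jb_j.
\]
Hence one profile has $b_j\geq1-\varepsilon/E^*$ and $E(u^j)\geq E^*-2\varepsilon$. As $b_j>\frac12$, this profile does not change, up to translation, when $\varepsilon$ is decreased. It therefore has $\|m\|=1$ and $E=E^*$. In particular, a subsequence of the measures $|m_n(0)|$ is tight after translation.

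(ii) Let $u$ be the maximizer just found. For any times $t_n$, the solutions $u(x,t+t_n)$ form a maximizing sequence, so the tightness in (i) applies to them. The $|m|$-mass on either side of a characteristic does not depend on time. It follows that $u$ is confined.

Normalize $y(-\infty,0)=0$. Proposition~\ref{prop:record}, applied to $y$ and $-y$, shows that for $x<\xi$ the value $y(x,0)$ lies between $0$ and $y(\xi,0)$. Thus $y$ is monotone. Replacing $u$ by $-u$ if necessary, we may assume that $m$ is a probability measure.

(iii) The speed of a characteristic is
\[
(u-v)(u+v)=\int_{-\infty}^x\eul^{x'-x}\dd m(x')\int_x^\infty\eul^{x-x'}\dd m(x').
\]
The levels $y=\frac14$ and $y=\frac34$ stay a bounded distance apart. So on a characteristic with $y=\frac12$ the speed is at least some $c\in(0,1)$. On a characteristic with $y=1-c/2$, which lies further to the right, the speed is at most $c/2$. The two curves must meet, which contradicts Proposition~\ref{prop:char}.
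\end{proof}

\section{Large-time behavior}\label{sec:6}
Let $E=\int((u-\kappa)^2+v^2)\dd x$ if $u-\kappa\in H^1(\R)$. For a periodic solution, let $E$ be the integral of $u^2+v^2$ over a period. In both cases the viscous solutions satisfy $\dot E=-2\nu\int(v^2+v_x^2)\dd x$. Theorem~\ref{thm:cauchy}(iv) and lower semicontinuity give
\begin{equation}\label{Eineq}
E(t)+2\int_s^t\!\!\int\dd\mu\leq E(s),\qquad0<s<t.
\end{equation}
Approximating the data and using Theorem~\ref{thm:cauchy}(ii), we also get $E(t)\leq E(0)$ for data of finite energy. In particular, these solutions are uniformly bounded.

\subsection{Zero background}

\begin{theorem}\label{thm:zero}
There is a function $\omega$, with $\omega(s)\to0$ as $s\to\infty$, that has the following property. If $u_0=p*m_0$, where $m_0$ is a signed measure with $\|m_0\|\leq\Omega$, then the entropy solution satisfies
\[
\|u(t)\|_{H^1}+\|u(t)\|_{W^{1,\infty}}\leq\Omega\,\omega(\Omega^2t).
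\]
\end{theorem}

\begin{proof}
By scaling let $\Omega=1$. The viscous equation $m_t+((u^2-v^2)m)_x=\nu m_{xx}$ does not increase $\|m\|_{L^1}$. Hence $\|m(t)\|\leq1$ for the entropy solution.

Suppose that there are such solutions $u_n$ and times $T_n\to\infty$ with $E_n(T_n)\geq c>0$. By \eqref{Eineq}, the interval $[0,T_n]$ contains a subinterval of length $\sqrt{T_n}$ on which the total dissipation tends to zero. Let $t_n$ be its midpoint. By \eqref{Em}, there is $x_n$ with $|u_n(x_n,t_n)|\geq c/2$. By (C), a subsequence of $u_n(x+x_n,t+t_n)$ converges to a nonzero conservative solution with $\|m\|\leq1$. This contradicts Proposition~\ref{prop:liouville}.

Thus $E(t)\to0$, uniformly over the data. If $\|u\|_\infty\leq\varepsilon$ from some time on, then \eqref{bounds} gives $\|u_x\|_\infty\leq C\varepsilon$ from a time $\varepsilon^{-2}$ later. This proves the bound in $W^{1,\infty}$.
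\end{proof}

In particular, the entropy solution issued from any multipeakon profile tends to zero.

\subsection{Nonzero background}

\begin{theorem}\label{thm:nonzero}
Let $u_0-\kappa\in H^1(\R)$ with $\kappa\neq0$. For any $x_n\in\R$ and $t_n\to\infty$, a subsequence of $u(x+x_n,t+t_n)$ converges locally uniformly to a conservative solution whose momentum satisfies $\kappa m\geq0$.
\end{theorem}

\begin{proof}
We may assume $\kappa>0$. The limit exists by \eqref{Eineq} and (C). It satisfies $\|u(t)-\kappa\|_{L^2}\leq C$, so for $x<x'$ we have
\[
y(x',t)-y(x,t)\geq\kappa(x'-x)-C(x'-x)^{1/2}-C.
\]
Therefore the limit is confined, and $y\to-\infty$ as $x\to-\infty$. If $y(\cdot,0)$ were not nondecreasing, we could choose $\xi_2$ to the right of a larger value of $y$, then $\xi_1$ as in \eqref{record}, and then $\xi_0$ far to the left. Proposition~\ref{prop:record} excludes this.
\end{proof}

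\subsection{Periodic data}
Let $u_0$ have period $\Pi$ and mean value $\kappa$; the mean is conserved. The spatial part of the Lax pair \cite{Q06,BKS20} is
\[
\Phi_x=\mathsf U\Phi,\qquad\mathsf U=-\tfrac12\sigma_3+\tfrac12\lambda m\,\ii\sigma_2.
\]
Let $\Delta(\lambda,t)$, $\lambda\in\R$, be the trace of its monodromy matrix. The substitution $\Phi=\eul^{\ii\lambda y\sigma_2/2}\Psi$ removes $m$ from the equation, and gives $\Delta=\tr(\eul^{\ii\lambda\kappa\Pi\sigma_2/2}\Psi(\Pi))$ with $\Psi(0)=I$. In this way $\Delta$ is defined for every Lipschitz $u$. It is continuous under bounded convergence of $y$ in $L^1_\loc$.

\begin{proposition}\label{prop:disc}
For $0<s<t$ we have $|\Delta(\lambda,t)-\Delta(\lambda,s)|\leq C(\lambda,\Pi)\left(E(s)-E(t)\right)$.
\end{proposition}

\begin{proof}
The case $\lambda=0$ is trivial, so let $\lambda\neq0$. Consider a viscous solution, and let $\mathsf M(x)$ be the monodromy matrix based at $x$. It satisfies $\mathsf M_x=[\mathsf U,\mathsf M]$ and $\|\mathsf M\|\leq\eul^{\Pi/2}$. The second matrix of the Lax pair is
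\[
\mathsf V=-(u^2-v^2)\mathsf U+\begin{pmatrix}\lambda^{-2}&-\lambda^{-1}(u-v)\\\lambda^{-1}(u+v)&-\lambda^{-2}\end{pmatrix},
\]
and $\mathsf U_t-\mathsf V_x+[\mathsf U,\mathsf V]=\frac12\lambda\nu m_{xx}\,\ii\sigma_2$. Hence
\[
\Delta_t=\int_0^\Pi\tr(\mathsf U_t\mathsf M)\,\dd x=\frac{\lambda\nu}2\int_0^\Pi m\,\partial_x^2\tr(\ii\sigma_2\mathsf M)\,\dd x.
\]
The commutator $[\sigma_2,\mathsf U]$ does not contain $m$. The second derivative on the right is therefore $O(1+|m|)$, and
\[
|\Delta_t|\leq C\nu\int_0^\Pi(1+u^2+v_x^2)\,\dd x.
\]
Integrate from $s$ to $t$, use the viscous energy identity, and let $\nu\to0$. This proves the claim for almost every $t$. It holds for every $t$ by Corollary~\ref{cor:X}.
\end{proof}

\begin{theorem}\label{thm:periodic}
Let $u_0$ be continuous, with period $\Pi$ and mean $\kappa$.
\begin{enumerate}[\rm(i)]
\item With a constant $C$ depending only on $\Pi$,
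\[
\|u(t)\|_{W^{1,\infty}}\leq C\left(|\kappa|+t^{-1/2}\right),\qquad t>0.
\]
In particular, every solution with zero mean tends to zero.
\item The limit $\Delta_\infty(\lambda)=\lim_{t\to\infty}\Delta(\lambda,t)$ exists for every real $\lambda$.
\item As $t\to\infty$, $u(t)$ approaches in $H^1(\R/\Pi\mathbb Z)$ a compact set of profiles of conservative solutions. All of them are of class $C^{1,1/3}$, satisfy $\kappa m\geq0$, and have the discriminant $\Delta_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
A periodic conservative solution is confined, because its characteristics are disjoint and periodically repeated. If its mean is zero, then $y$ is periodic, and Proposition~\ref{prop:record} applied at a maximum of $y$ shows that $y$ is constant. Thus $u=0$. If its mean $\kappa$ is not zero, then $\kappa m\geq0$, as in the proof of Theorem~\ref{thm:nonzero}.

(i) We claim that there are $T_0,\delta_0>0$ such that $E(0)\leq1$ and $|\kappa|\leq\delta_0$ imply $E(T_0)\leq\frac14$. Otherwise there are solutions with means tending to zero and with $\frac14\leq E\leq1$ on arbitrarily long time intervals. Select subintervals with small dissipation, as in the proof of Theorem~\ref{thm:zero}. By (C) we obtain a nonzero periodic conservative solution with zero mean, which is impossible.

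By scaling, $E(s)\leq B^2$ and $|\kappa|\leq\delta_0B$ imply $E(s+T_0B^{-2})\leq B^2/4$. Given $t$, let
\[
B=\max\left(|\kappa|/\delta_0,\ (T_0/t)^{1/2}\right).
\]
The energy at time $t/2$ is finite, hence at most $4^kB^2$ for some $k$. Reducing it to $B^2$ takes a time at most $T_0B^{-2}\sum_{j\geq1}4^{-j}\leq t/2$. So $E(t)\leq B^2$, which bounds $\|u(t)\|_\infty$. The bound for $u_x$ follows from \eqref{bounds}, applied from the time $t-cB^{-2}$.

(ii) This follows from Proposition~\ref{prop:disc}, since $E(t)$ is monotone.

(iii) By Corollary~\ref{cor:X}, the orbit for $t\geq1$ is precompact in $H^1$. By \eqref{Eineq} and (C), each of its limit points is the profile of a conservative solution. The stated properties follow from Proposition~\ref{prop:char}, the first paragraph of this proof, and (ii).
\end{proof}

\begin{remark}
The limits in Theorems~\ref{thm:nonzero} and~\ref{thm:periodic} need not be constant: smooth solitons and smooth periodic traveling waves are conservative. For step-like data, on the other hand, the dissipation need not stop. Let $\xi=x-t$ and $\tanh\xi_0=\frac12$, and put
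\[
u=\begin{cases}1,&\xi\leq-\xi_0,\\\cosh(\xi+\xi_0),&-\xi_0\leq\xi\leq0,\\\frac2{\sqrt3}\eul^{-\xi},&\xi\geq0.\end{cases}
\]
Away from the crest, $(u^2-v^2-1)m=0$. At the crest, $v$ jumps from $1/\sqrt3$ to $-2/\sqrt3$. This jump satisfies the Rankine--Hugoniot relation and Oleinik's chord condition for the flux $u^2v-v^3/3$. Thus $u$ is an entropy solution that dissipates energy at a constant rate.
\end{remark}

\begin{remark}
We do not obtain an explicit rate in Theorem~\ref{thm:zero}. Nor do we prove that a periodic solution is asymptotic to a single trajectory in its limiting isospectral class.
\end{remark}

\end{document}
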